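\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Remarks}{Remarks}
\def\F{\mathbb F}
\def\OS{\mathcal O_S}
\def\ga{\gamma}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\sz#1{\Vert#1\Vert}

\begin{document}

\title[Greatest prime factors in Drinfeld modules]{Multiple zeros in Drinfeld modules and an analogue of the Erd\H os--Stewart theorem on greatest prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a Drinfeld module of rank $r$ over a finite separable extension $K$ of $\F_q(T)$. We show that the elements of a finitely generated submodule of $K$ are almost squarefree. More precisely, for an element of height $h$, the multiple zeros have total degree $O(h^{r/(r+1)}\log h)$, and every multiplicity is $O(\log^2h)$, uniformly in the place. We deduce that, for a non-torsion point $a$ and all $m\in\F_q[T]$ of large degree, $\phi_m(a)$ has a simple primitive prime divisor of norm at least $|m|^{2-\ep}$ if $r=1$, and at least $c|m|^r$ if $r\ge2$. For almost all $m$, the exponent can be raised to $r+1-\ep$. This proves the Drinfeld module analogue of Erd\H os's conjecture on the greatest prime factor of $2^n-1$, unconditionally and with the exponent that Murty and Wong derived for $2^n-1$ from the $abc$ conjecture.
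\end{abstract}

\maketitle

\section{Introduction and statement of the results}

By the theorems of Bang and Zsigmondy on primitive divisors, $2^n-1$ has a prime factor larger than $n$ for all $n\ge2$. Erd\H os \cite{erdos} conjectured in 1965 that the ratio of its greatest prime factor to $n$ tends to infinity. This was proved by Stewart \cite{stewart}, who found a prime factor exceeding $n\exp(\log n/(104\log\log n))$ for all large $n$. Earlier, Murty and Wong \cite{mw} had obtained the bound $n^{2-\ep}$ under the $abc$ conjecture. Akbary and Yazdani \cite{ay} carried the latter argument over to two other situations. Under the same conjecture, they obtained $n^{3-\ep}$ for the divisibility sequences of elliptic curves with $j=0$ or $j=1728$. They also treated $a(T)^n-1\in\F_q[T]$, where their bound depends on the order of $q$ modulo $n$.

In the arithmetic of function fields, the natural counterpart of $a^n-1$ is $\phi_m(a)$, where $\phi$ is a Drinfeld module and the index $m$ is itself a polynomial. Modules of rank one correspond to the multiplicative group, and those of rank two to elliptic curves. Primitive divisors of these sequences were found by Hsia \cite{hsia} and by Ghioca and Tucker \cite{gt2}. Their existence yields a prime factor of norm at least $q^{\deg m}$, which corresponds to the bound of Bang and Zsigmondy. To our knowledge, the analogue of Erd\H os's conjecture has remained open. The purpose of this paper is to prove it in every rank, with a power gain.

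\subsection{Multiple zeros in finitely generated modules}

The arguments in \cite{ay,mw,stewart} all combine three pieces of information:
\begin{enumerate}
\item[(E1)] a lower bound for the primitive part of the $n$-th term;
\item[(E2)] an upper bound for the multiplicities of its prime factors;
\item[(E3)] an upper bound for the number of small primes which can divide it.
\end{enumerate}
The difficult item is (E2). It is supplied by linear forms in $p$-adic logarithms in \cite{stewart}, and by the $abc$ conjecture or Mason's theorem \cite{mason} in \cite{ay,mw}. Our version of (E2) is Theorem~\ref{th:1} below. Our versions of (E1) and (E3) are Lemmas~\ref{lem:prim} and \ref{lem:count} in Section~\ref{sec:implies}.

We need some notation. Let $A=\F_q[T]$, and write $|m|=q^{\deg m}$ for non-zero $m\in A$. Throughout, $K$ is a finite separable extension of $\F_q(T)$. We identify a place $v$ of $K$, finite or infinite, with its valuation $K^\times\twoheadrightarrow\mathbb Z$. Its valuation ring is $\mathcal O_v$, its residue field is $\F_v$, and its {\it norm} is $|v|=\#\F_v=q^{\deg v}$. With $y^+=\max\{y,0\}$, the {\it height} of $x\in K^\times$ is
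$$
h(x)=\sum_v v(x)^+\deg v=\sum_v(-v(x))^+\deg v,
$$
and $h(0)=0$. We denote by $K\{\tau\}$ the ring of $\F_q$-linear polynomials over $K$ under composition, where $\tau(X)=X^q$. Degrees of its elements are degrees in $\tau$. A {\it Drinfeld module} of rank $r\ge1$ over $K$ is a homomorphism of $\F_q$-algebras $A\to K\{\tau\}$, $m\mapsto\phi_m$, with
$$
\phi_T=T+g_1\tau+\dots+g_r\tau^r,\qquad g_r\ne0.
$$
It turns $K$ into an $A$-module, to which the words ``submodule'' and ``torsion'' refer.

\begin{theo}\label{th:1}
Let $\phi$ be a Drinfeld module of rank $r$ over $K$, and let $\Gamma\subset K$ be a finitely generated submodule. There is a constant $c$ such that, for all $\ga\in\Gamma$ with $h=h(\ga)\ge2$, we have
\begin{equation}\label{eq:A}
\sum_v\big(v(\ga)-1\big)^+\deg v\le c\,h^{r/(r+1)}(\log h)^{1/(r+1)}
\end{equation}
and
\begin{equation}\label{eq:B}
\sum_v\big(v(\ga)-c\log h\big)^+\deg v\le c\,(\log h)^2 .
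\end{equation}
\end{theo}

The trivial bound for both sums is $h$. Separability is needed for \eqref{eq:A}: in characteristic $p$, every element of $\F_q(T)$ is a $p$-th power in $\F_q(T^{1/p})$.

The proof uses no transcendence theory, but it does use several known ideas. Detecting multiple zeros by a derivative is the principle of Mason's theorem, and it was applied to Wieferich-type congruences by Thakur \cite{thakur}. One differentiation saves only a constant factor in our situation. To save a power of $h$, we combine about $\log h$ Frobenius twists of the derivative. The computation behind this, Lemma~\ref{lem:div}, is a division by $t-T^{q^j}$ in Anderson's $t$-motive \cite{anderson} of $\phi$. For \eqref{eq:B}, we replace the derivative by the Cartier operators familiar from the work of Christol \cite{christol} and Derksen \cite{derksen}.

\subsection{The greatest prime factor of $\phi_m(a)$}

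Let $a\in K$ be a non-torsion point, and let $m\in A$ be monic. A place $v$ is a {\it primitive divisor} of $\phi_m(a)$ if $T,g_1,\dots,g_r,a\in\mathcal O_v$, if $v(\phi_m(a))>0$, and if $v(\phi_e(a))=0$ for all monic proper divisors $e$ of $m$. It is {\it simple} if $v(\phi_m(a))=1$. Let $P(m)$ be the largest norm of a simple primitive divisor of $\phi_m(a)$, with $P(m)=1$ if there is none. Finally, put
$$
J_r(m)=|m|^r\prod_{\ell\mid m}\big(1-|\ell|^{-r}\big),
$$
where $\ell$ runs over monic irreducible polynomials. Thus $J_1$ is Euler's function for $A$.

\begin{theo}\label{th:2}
Let $\phi$ be a Drinfeld module of rank $r$ over $K$, and let $a\in K$ be a non-torsion point. There are positive constants $c$, $c'$, $d_0$ such that the following assertions hold for all $d\ge d_0$.
\begin{enumerate}
\item[$(i)$] If $r=1$, then $P(m)\ge c\,|m|J_1(m)/d$ for all monic $m$ of degree $d$.
\item[$(ii)$] If $r\ge2$, then $P(m)\ge c\,|m|^r$ for all monic $m$ of degree $d$.
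\item[$(iii)$] For every $B\ge1$, we have $P(m)>|m|^{r+1}/B$ for all but at most $c'q^d/\sqrt B$ monic $m$ of degree $d$.
\end{enumerate}
\end{theo}

\begin{Remarks}
(a) The exponent $r+1$ equals $2$ for $r=1$ and $3$ for $r=2$. These are the exponents in the conditional results of \cite{mw} and \cite{ay} quoted above.

(b) For $r\ge2$, we do not obtain the exponent $r+1$ for {\it every} $m$. What is missing is a good form of (E3). As for $2^n-1$, one expects the true size of $P(m)$ to exceed every power of $|m|$.
\end{Remarks}

Mertens's estimate for $A$ gives $J_1(m)\gg|m|/\deg m$. We therefore obtain the analogue of Erd\H os's conjecture in the following form.

\begin{coro}\label{cor:1}
Under the assumptions of Theorem~\ref{th:2}, we have $P(m)\gg|m|^2/(\deg m)^2$ for all monic $m$ of large degree. In particular, $P(m)/|m|\to\infty$ as $\deg m\to\infty$.
\end{coro}

Section~\ref{sec:outline} reduces Theorem~\ref{th:1} to five lemmas, which are established in Sections~\ref{sec:first}--\ref{sec:last}. Theorem~\ref{th:2} is deduced in Section~\ref{sec:implies}.

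\subsection{Consequences of Theorems~\ref{th:1} and \ref{th:2}}

We record an example and three further applications.

\medskip
(1) The Carlitz module is given by $C_T=T+\tau$. If $q>2$, every non-zero $a\in A$ is a non-torsion point. By Corollary~\ref{cor:1}, for all $m$ of large degree, the polynomial $C_m(a)$ has an irreducible factor of degree at least $2\deg m-2\log_q\deg m-O(1)$ which divides it exactly once.

\medskip
(2) The main step in \cite{stewart} is the estimate
$$
\operatorname{ord}_p(a^{p-1}-1)<p\exp\big(-\log p/(52\log\log p)\big)\log a
$$
for large primes $p$. Now let $a\in K$ be non-torsion. Since $h(\phi_m(a))\ll|m|^r$, inequality \eqref{eq:B} gives
$$
v(\phi_m(a))\ll\deg m+\frac{(\deg m)^2}{\deg v}
$$
for all places $v$ and all non-constant $m$. For the Carlitz module, this yields $\operatorname{ord}_\ell C_{\ell-1}(a)\ll\deg\ell$ for all monic irreducible $\ell$. The corresponding bound for integers would be $O(\log p)$.

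\medskip
(3) More generally, fix $a_1,\dots,a_t\in K$. If $\ga=\phi_{m_1}(a_1)+\dots+\phi_{m_t}(a_t)$ is non-zero, where all $\deg m_i\le d$ and $d\ge1$, then \eqref{eq:B} gives $v(\ga)\ll d^2$. This is a bound of Baker type with a constant independent of $v$. At the infinite places, a better dependence on $d$ is provided by Bosser's theorem \cite{bosser} on linear forms in Drinfeld logarithms.

\medskip
(4) Let $b\in K$, and apply \eqref{eq:A} to the module generated by $\Gamma$ and $b$. We find that the simple zeros of $\ga-b$ have total degree $(1+o(1))h(\ga)$ as $h(\ga)\to\infty$ in $\Gamma$. Hence $\ga-b$ is a perfect power for only finitely many $\ga\in\Gamma$. Moreover, by Lemma~\ref{lem:count}, $(i)$, it has a simple zero of norm $\gg h(\ga)$ once $h(\ga)$ is large. This is a quantitative statement of the type of Siegel's theorem; for the qualitative problem, see Ghioca and Tucker \cite{gt1}.

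\section{Outline of the proof of Theorem~\ref{th:1}}\label{sec:outline}

For each of the two inequalities, we construct a non-zero element $E\in K$ of small height which vanishes at the relevant zeros of $\ga$. All constants depend only on $K$, $\phi$ and $\Gamma$.

Separability provides two kinds of operators on $K$. The first is the derivation $x\mapsto x'=dx/dT$. Expansion in a uniformiser shows that
\begin{equation}\label{eq:der}
v(x')\ge v(x)-1-v(dT),
\end{equation}
and that the derivation preserves $\mathcal O_v$ if $v(dT)=0$. Secondly, let $s=q^e$ with $e\ge1$. Then $1,T,\dots,T^{s-1}$ is a basis of $K$ over the subfield $K^s$ of $s$-th powers. We may therefore define additive maps $U_k=U_k^{(s)}\colon K\to K$ by
$$
x=\sum_{k=0}^{s-1}T^k\,U_k(x)^s .
$$
They satisfy $U_k(xy^s)=y\,U_k(x)$.

\begin{lem}\label{lem:cartier}
There is a constant $c_0\ge1$ such that $v(U_k^{(s)}(x))\ge v(x)/s-c_0$ for all $v$, $s$, $k$ and $x$. For all but finitely many $v$, the ring $\mathcal O_v$ is stable under all the maps $U_k^{(s)}$.
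\end{lem}

We fix a finite set $S$ of places which contains the exceptional places of this lemma, the zeros and poles of $dT$ and of $g_r$, and the poles of $T$, of the $g_i$, and of a finite set of generators of $\Gamma$. The ring $\OS$ of $S$-integers contains $\Gamma$, and it is stable under the derivation and the maps $U_k^{(s)}$. For $x\in\OS$, we put
$$
\la_v(x)=(-v(x))^+,\qquad\sz x=\max_{v\in S}\la_v(x),
$$
and we call $\sz x$ the {\it size} of $x$. The size of a vector, or of an element of $\OS\{\tau\}$, is the largest size of its coefficients. We have
$$
\sz{x+y}\le\max\{\sz x,\sz y\},\qquad\sz{xy}\le\sz x+\sz y,\qquad\sz x\le h(x)\ll\sz x,
$$
as well as $\sz{x'}\le\sz x+O(1)$ and $\sz{U^{(s)}_k(x)}\le\sz x/s+c_0$.

The next step is a descent. Let $\mathcal E$ be a set of representatives for the finite group $\Gamma/\phi_T(\Gamma)$. Given $\ga\in\Gamma$, we choose successively $\ga_l\in\Gamma$ and $\ep_l\in\mathcal E$ such that
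\begin{equation}\label{eq:descent}
\ga_0=\ga,\qquad\ga_l=\phi_T(\ga_{l+1})+\ep_l\quad(l\ge0).
\end{equation}
From now on, we write $Q=q^r$.

\begin{lem}\label{lem:descent}
There is a constant $c_1$ such that $\big|\la_v(\ga_l)-Q^{-l}\la_v(\ga)\big|\le c_1$ for all $l\ge0$ and all $v\in S$.
\end{lem}

Put $N=\sz\ga$. Theorem~\ref{th:1} is trivial for bounded $N$, so we assume that $N$ is large. Let $n$ be the least integer with $Q^n\ge N$. Then
$$
N\asymp h(\ga),\qquad n\asymp\log h(\ga),\qquad\sz{\ga_n}\le1+c_1.
$$
Given $0\le l_0<n$ and $H\ge1$, we say that $E\in\OS$ has an {\it expansion of order $l_0$ and size $H$} if
\begin{equation}\label{eq:exp}
E=\sum_{l=l_0}^{n-1}R_l(\ga_{l+1})+\Theta,
\end{equation}
where the $R_l\in\OS\{\tau\}$ have degree less than $r$, where $R_{l_0}\ne0$ and $\Theta\in\OS$, and where the $R_l$ and $\Theta$ have size at most $H$.

\begin{lem}\label{lem:nonzero}
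There is a constant $c_2\ge2$ with the following property. If $E$ has an expansion of order $l_0$ and size $H$, and if $c_2HQ^{l_0}\le N$, then $E\ne0$ and $h(E)\ll NQ^{-l_0}$.
\end{lem}

It remains to find expansions of large order and small size. For \eqref{eq:A}, they are provided by the following lemma.

\begin{lem}\label{lem:auxA}
There is a constant $c_3\ge1$ with the following property. Let $L\ge1$ be an integer with $rL<n$, and put $H=c_3nQ^L$. Then there are $\beta,\sigma\in\OS\{\tau\}$ of size at most $H$ such that
$$
E=\beta(\ga')-\sigma(\ga)
$$
has an expansion of size $H$ and of order $l_0$, where $L\le l_0\le rL$.
\end{lem}

We take for $L$ the largest integer with $c_2c_3nQ^{(r+1)L}\le N$. Since $N$ is large, we have $L\ge1$. Since $N\le Q^n$, we have $rL<n$. Moreover $Q^L\gg(N/n)^{1/(r+1)}$ and $H\le NQ^{-L}$. By Lemma~\ref{lem:nonzero}, the element $E$ is non-zero, and $h(E)\ll NQ^{-L}$.

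Let $v$ be a zero of $\ga$. If $v\notin S$, then $v(\ga')\ge v(\ga)-1\ge0$, so that $v(E)\ge v(\ga)-1$. If $v\in S$, then either $v(\ga)=O(1)$, or $v(\ga')\ge v(\ga)-O(1)\ge0$ by \eqref{eq:der}. In the second case, $v(E)\ge v(\ga)-O(1)-H$. Summation over $v$ gives
$$
\sum_v\big(v(\ga)-1\big)^+\deg v\le h(E)+O(H)\ll NQ^{-L}\ll N^{r/(r+1)}n^{1/(r+1)},
$$
which is \eqref{eq:A}.

For \eqref{eq:B}, we let $s$ be the least power of $q$ which exceeds $rn$. Thus $s\asymp n$.

\begin{lem}\label{lem:auxB}
There is a constant $c_4\ge1$ with the following property. Let $1\le L<n$, and put $H=c_4n$. Then there are $\Lambda\in\OS\{\tau\}$ and $b_0,\dots,b_{s-1}\in\OS$, all of size at most $H$, such that
$$
E=\sum_{k=0}^{s-1}b_k\,U^{(s)}_k\big(\Lambda(\ga)\big)
$$
has an expansion of order $L$ and size $H$.
\end{lem}

This time, we take for $L$ the largest integer with $c_2c_4nQ^L\le N$. Again $1\le L<n$. By Lemma~\ref{lem:nonzero}, we have $E\ne0$ and $h(E)\ll n$. Let $v$ be a zero of $\ga$. Lemma~\ref{lem:cartier} shows that $v(E)\ge v(\ga)/s-c_0$ if $v\notin S$, and that $v(E)\ge v(\ga)/s-c_0-2H$ if $v\in S$. Consequently,
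$$
\sum_v\big(v(\ga)-c_0s\big)^+\deg v\le s\big(h(E)+O(H)\big)\ll n^2 .
$$
This is \eqref{eq:B}. Theorem~\ref{th:1} is thus reduced to Lemmas~\ref{lem:cartier}--\ref{lem:auxB}.

\section{Proof of Lemma~\ref{lem:cartier}}\label{sec:first}

We first treat the case $s=q$. Let $R\subset K$ be the coordinate ring of an affine open subset of the smooth projective curve with function field $K$. It is a finitely generated $\F_q$-algebra, so it is generated as an $R^q$-module by finitely many elements $x_i$. If $\mathcal O_v$ is a localisation of $R$, then the $x_i$ also generate $\mathcal O_v$ over $\mathcal O_v^q$, because $y/z=yz^{q-1}/z^q$. Hence $U_k(\mathcal O_v)\subset\sum_i\mathcal O_vU_k(x_i)$.

Two such affine sets cover the curve. It follows that there are integers $\kappa_v\ge0$, almost all zero, with $v(U_k(x))\ge-\kappa_v$ for all $x\in\mathcal O_v$ and all $k$. An arbitrary $x\in K^\times$ can be written as $\pi^{q\lfloor v(x)/q\rfloor}y$, where $\pi$ is a uniformiser at $v$ and $y\in\mathcal O_v$. Therefore
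$$
v(U_k(x))\ge v(x)/q-\kappa,\qquad\text{where }\kappa=1+\max_v\kappa_v .
$$

For $s=q^e$ and $k=k_0+k_1q+\dots+k_{e-1}q^{e-1}$ with $0\le k_i<q$, we have $U^{(s)}_k=U^{(q)}_{k_{e-1}}\circ\dots\circ U^{(q)}_{k_0}$. Both assertions follow, with $c_0=2\kappa$.\qed

\section{Proof of Lemma~\ref{lem:descent}}

Let $v\in S$, $\ep\in\mathcal E$ and $x\in K$. If $\la_v(x)$ exceeds a suitable constant, the term $g_rx^Q$ dominates in $\phi_T(x)+\ep$, and $\la_v(\phi_T(x)+\ep)=Q\la_v(x)-v(g_r)$. Otherwise, both $\la_v(x)$ and $\la_v(\phi_T(x)+\ep)$ are bounded. Hence there is a constant $c_1$ such that, in all cases,
$$
\big|\la_v(\phi_T(x)+\ep)-Q\la_v(x)\big|\le c_1 .
$$
The differences $\Delta_l=\la_v(\ga_l)-Q^{-l}\la_v(\ga)$ thus satisfy $\Delta_0=0$ and $|\Delta_{l+1}|\le(|\Delta_l|+c_1)/Q$. Since $Q\ge2$, induction gives $|\Delta_l|\le c_1$.\qed

\section{Proof of Lemma~\ref{lem:nonzero}}

By Lemma~\ref{lem:descent}, we have
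$$
\sz E\le H+q^{r-1}\big(NQ^{-l_0-1}+c_1\big)\ll NQ^{-l_0},
$$
which gives the bound for the height.

To see that $E\ne0$, we choose $w\in S$ with $\la_w(\ga)=N$, and we show that one term of \eqref{eq:exp} has a pole at $w$ of strictly larger order than all the others. Put $y=\la_w(\ga_{l_0+1})$. Lemma~\ref{lem:descent} gives
\begin{equation}\label{eq:y}
y\ge NQ^{-l_0-1}-c_1\ge c_2H/Q-c_1,
\end{equation}
which is positive if $c_2$ is large. It also gives $\la_w(\ga_{l+1})\le y/Q+2c_1$ for $l>l_0$.

Apart from $\Theta$, the right-hand side of \eqref{eq:exp} is a sum of terms $b\,\ga_{l+1}^{q^i}$, where $b$ is the coefficient of $\tau^i$ in $R_l$ and $0\le i<r$. Let $i_0$ be the degree of $R_{l_0}$. For $(l,i)=(l_0,i_0)$, the coefficient $b$ is non-zero, so that $w(b)\le h(b)\ll H$. This term therefore has a pole of order at least
$$
q^{i_0}y-O(H).
$$
The terms with $l=l_0$ and $i<i_0$ have poles of order at most $q^{i_0-1}y+H$. For the terms with $l>l_0$, and for $\Theta$, the order is at most
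$$
q^{r-1}(y/Q+2c_1)+H\le q^{i_0-1}y+O(H).
$$
The implied constants do not depend on $c_2$, and $q^{i_0}y-q^{i_0-1}y\ge y/2$. In view of \eqref{eq:y}, the term $(l_0,i_0)$ dominates as soon as $c_2$ is large enough.\qed

\section{A lemma from linear algebra}

The two remaining proofs use the following form of Cramer's rule.

\begin{lem}\label{lem:cramer}
Let $M$ be a matrix over $\OS$, and let $\mu$ be the sum of the sizes of its columns. Then the $K$-vector space of solutions of $M\mathbf b=\mathbf 0$ is spanned by vectors over $\OS$ of size at most $\mu$.
\end{lem}

\begin{proof}
Fix a non-singular square submatrix of maximal order. For each column outside it, Cramer's rule gives a solution whose entries are zero or, up to sign, minors of $M$. (The empty minor is $1$.) These solutions form a basis. Each monomial in a minor contains at most one entry from each column, so every minor has size at most $\mu$.
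\end{proof}

\section{Proof of Lemma~\ref{lem:auxA}}

Put $\delta=1+g_1'\tau+\dots+g_r'\tau^r\in\OS\{\tau\}$. Since $q$-th powers have derivative zero, we have
\begin{equation}\label{eq:leibniz}
\big(\phi_T(x)\big)'=Tx'+\delta(x)\qquad(x\in K).
\end{equation}
We abbreviate $T_j=T^{q^j}$. The following lemma reduces the Frobenius twists of $\delta$ to degree less than $r$.

\begin{lem}\label{lem:div}
For each $j\ge0$, there are $\rho_j,\sigma_j\in\OS\{\tau\}$ of size $O\big((j+1)q^j\big)$, with $\rho_j\ne0$, $\deg\rho_j<r$ and $\deg\sigma_j\le j$, such that
\begin{equation}\label{eq:div}
\tau^j\delta=\rho_j+\sigma_j\phi_T-T_j\sigma_j .
\end{equation}
\end{lem}

\begin{proof}
Recall that $g_r$ is a unit of $\OS$. For $j=0$, we take $\sigma_0=g_r'/g_r$ and $\rho_0=\delta-\sigma_0(\phi_T-T)$. The coefficient of $\tau^0$ in $\rho_0$ is $1$, so $\rho_0\ne0$.

For $j\ge1$, let $u_j$ be the coefficient of $\tau^r$ in $\tau\rho_{j-1}$, divided by $g_r$, and put
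$$
\rho_j=\tau\rho_{j-1}-u_j(\phi_T-T_j),\qquad\sigma_j=\tau\sigma_{j-1}+u_j .
$$
The bounds on the degrees are clear. Since $\tau T_{j-1}=T_j\tau$, multiplying the identity for $j-1$ by $\tau$ on the left gives \eqref{eq:div}.

The coefficient of $\tau^0$ in $\rho_j$ is $u_j(T_j-T)$. If it vanishes, then $u_j=0$ and $\rho_j=\tau\rho_{j-1}$. In either case, $\rho_j\ne0$. Finally, we have
$$
\sz{u_j}\le q\sz{\rho_{j-1}}+O(1),\qquad\sz{\rho_j}\le q\sz{\rho_{j-1}}+O(q^j),\qquad\sz{\sigma_j}\le\max\{q\sz{\sigma_{j-1}},\sz{u_j}\},
$$
and the bounds on the sizes follow by induction.
\end{proof}

We now prove Lemma~\ref{lem:auxA} in two steps.

\medskip
{\sc First step.} We expand the twists of $\ga'$. By \eqref{eq:descent} and \eqref{eq:leibniz}, we have $\ga_l'=T\ga_{l+1}'+\delta(\ga_{l+1})+\ep_l'$. Hence
$$
\ga'=\sum_{l=0}^{n-1}T^l\delta(\ga_{l+1})+\eta,\qquad\text{where}\quad\eta=T^n\ga_n'+\sum_{l=0}^{n-1}T^l\ep_l'
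$$
has size $O(n)$. We raise this equation to the power $q^j$, where $0\le j\le rL$. By \eqref{eq:div} and \eqref{eq:descent},
$$
\delta(\ga_{l+1})^{q^j}=\rho_j(\ga_{l+1})+\big(\sigma_j(\ga_l)-T_j\sigma_j(\ga_{l+1})\big)-\sigma_j(\ep_l).
$$
After multiplication by $T_j^l$, the terms in large parentheses telescope. We obtain
\begin{equation}\label{eq:Ej}
(\ga')^{q^j}-\sigma_j(\ga)=\sum_{l=0}^{n-1}T_j^l\,\rho_j(\ga_{l+1})+\eta_j,
\end{equation}
where
$$
\eta_j=\eta^{q^j}-T_j^n\sigma_j(\ga_n)-\sum_{l=0}^{n-1}T_j^l\sigma_j(\ep_l).
$$
The elements $\ga_n$ and $\ep_l$ have bounded size, and $j<n$. Therefore $\sz{\eta_j}\ll nq^j$.

\medskip
{\sc Second step.} We eliminate $\ga_1,\dots,\ga_L$. For $b_0,\dots,b_{rL}\in\OS$ and $l\ge0$, put
$$
R_l=\sum_{j=0}^{rL}b_jT_j^l\rho_j .
$$
The conditions $R_0=\dots=R_{L-1}=0$ are $rL$ linear equations in the $rL+1$ unknowns $b_j$. The column belonging to $b_j$ has size $O(Lq^j)$. By Lemma~\ref{lem:cramer}, there is a non-zero solution of size $O(LQ^L)$.

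Since no $\rho_j$ vanishes, the elements $b_j\rho_j$ are not all zero. The Vandermonde matrix $(T_j^l)_{0\le j,l\le rL}$ is invertible, so $R_0,\dots,R_{rL}$ are not all zero either. Thus the least index $l_0$ with $R_{l_0}\ne0$ satisfies $L\le l_0\le rL$.

Put $\beta=\sum_jb_j\tau^j$, $\sigma=\sum_jb_j\sigma_j$ and $\Theta=\sum_jb_j\eta_j$. Multiplying \eqref{eq:Ej} by $b_j$ and summing over $j$, we get \eqref{eq:exp} for $E=\beta(\ga')-\sigma(\ga)$. The elements $\beta$, $\sigma$, $\Theta$, and the $R_l$ with $l<n$, all have size $O(nQ^L)$.\qed

\section{Proof of Lemma~\ref{lem:auxB}}\label{sec:last}

Write $s=q^e$, and recall that $rn<s\ll n$.

\medskip
{\sc First step.} We construct $\Lambda$, which is a multiple of a truncation of the logarithm of $\phi$. For $\Lambda=\sum_{i=0}^{e-1}y_i\tau^i$, the coefficient of $\tau^0$ in $\Lambda\phi_T-T\Lambda$ vanishes automatically. We require that the coefficients of $\tau,\dots,\tau^{e-1}$ vanish as well. These are $e-1$ linear equations in $e$ unknowns, and the column belonging to $y_i$ has size $O(q^i)$. By Lemma~\ref{lem:cramer}, there is a non-zero $\Lambda\in\OS\{\tau\}$ of size $O(s)$ such that
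$$
\Lambda\phi_T-T\Lambda=\sum_{i=0}^{r-1}z_i\tau^{e+i}.
$$
Here $z_i\in\OS$ and $\sz{z_i}\ll s$. The $z_i$ are not all zero, because the left-hand side has degree $\deg\Lambda+r$.

By \eqref{eq:descent}, we have
$$
\Lambda(\ga_l)=T\Lambda(\ga_{l+1})+\sum_{i=0}^{r-1}z_i\ga_{l+1}^{sq^i}+\Lambda(\ep_l).
$$
Iteration gives
$$
\Lambda(\ga)=\sum_{l=0}^{n-1}\sum_{i=0}^{r-1}T^lz_i\ga_{l+1}^{sq^i}+\xi,\qquad\text{where}\quad\xi=T^n\Lambda(\ga_n)+\sum_{l=0}^{n-1}T^l\Lambda(\ep_l)
$$
has size $O(s)$. Applying $U_k=U_k^{(s)}$, we find
\begin{equation}\label{eq:Uk}
U_k\big(\Lambda(\ga)\big)=\sum_{l=0}^{n-1}\sum_{i=0}^{r-1}U_k(T^lz_i)\,\ga_{l+1}^{q^i}+U_k(\xi).
\end{equation}
By Lemma~\ref{lem:cartier}, the elements $U_k(T^lz_i)$ and $U_k(\xi)$ which occur here lie in $\OS$ and have bounded size.

\medskip
{\sc Second step.} We eliminate $\ga_1,\dots,\ga_L$, but not $\ga_{L+1}$. Let $M_L$ be the matrix with entries $U_k(T^lz_i)$, whose rows are indexed by the pairs $(l,i)$ with $0\le l<L$ and $0\le i<r$, and whose columns are indexed by $0\le k<s$. For $x_{l,i}\in K$, we have
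$$
\sum_{l,i}x_{l,i}U_k(T^lz_i)=0\ \text{ for all }k\qquad\text{if and only if}\qquad\sum_{l,i}x_{l,i}^s\,T^lz_i=0 .
$$
Hence the rank of $M_L$ is the dimension of the $K^s$-subspace $V_L$ of $K$ spanned by the $T^lz_i$ with $l<L$.

We claim that $V_{L+1}\ne V_L$. Otherwise, the non-zero space $V_L$ would be stable under multiplication by $T$, hence by $K^s[T]=K$. Then $V_L=K$, which is impossible because $\dim V_L\le rL<s$.

It follows that the kernel of $M_{L+1}$ is strictly smaller than that of $M_L$. By Lemma~\ref{lem:cramer}, the kernel of $M_L$ is spanned by vectors over $\OS$ of size $O(s)$. One of them, say $(b_0,\dots,b_{s-1})$, is not in the kernel of $M_{L+1}$. Put
$$
R_l=\sum_{i=0}^{r-1}\bigg(\sum_{k=0}^{s-1}b_kU_k(T^lz_i)\bigg)\tau^i\quad(0\le l<n),\qquad\Theta=\sum_{k=0}^{s-1}b_kU_k(\xi).
$$
Then $R_0=\dots=R_{L-1}=0$ and $R_L\ne0$, and all these elements have size $O(n)$. Multiplying \eqref{eq:Uk} by $b_k$ and summing over $k$, we obtain the required expansion.\qed

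\section{Theorem~\ref{th:1} implies Theorem~\ref{th:2}}\label{sec:implies}

We take for $\Gamma$ the module generated by $a$, and we choose $S$ as in Section~\ref{sec:outline}. For $v\notin S$, reduction of $\phi$ turns $\F_v$ into a finite $A$-module. Let $o(v)$ be the monic generator of the annihilator of the image of $a$. Then $v(\phi_m(a))>0$ if and only if $o(v)\mid m$, and $v$ is a primitive divisor of $\phi_m(a)$ if and only if $o(v)=m$.

We use Denis's canonical height \cite{denis}. This is a function $\hat h\colon K\to\mathbb R_{\ge0}$ such that $\hat h-h$ is bounded, $\hat h(\phi_m(x))=|m|^r\hat h(x)$ for all non-zero $m\in A$, and $\hat h(x)=0$ only for torsion points $x$.

\begin{lem}\label{lem:prim}
Let $D^*(m)$ be the total degree of the simple primitive divisors of $\phi_m(a)$ outside $S$. Then $D^*(m)/J_r(m)\to\hat h(a)$ as $\deg m\to\infty$.
\end{lem}

\begin{proof}
Let $D(m)$ be the total degree of the places $v\notin S$ with $o(v)=m$. We have $h(\phi_m(a))=\hat h(a)|m|^r+O(1)$. Since $r^2/(r+1)\le r-1/2$, inequality \eqref{eq:A} gives
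$$
\sum_v\big(v(\phi_m(a))-1\big)^+\deg v\ll|m|^{r-1/3}.
$$
Consequently, $D(m)-D^*(m)\ll|m|^{r-1/3}$, and
$$
\sum_{e\mid m}D(e)=\sum_{\substack{v\notin S\\ v(\phi_m(a))>0}}\deg v=\hat h(a)|m|^r+O\big(|m|^{r-1/3}\big).
$$
Let $\omega(m)$ be the number of monic irreducible factors of $m$. M\"obius inversion yields
$$
D^*(m)=\hat h(a)J_r(m)+O\big(2^{\omega(m)}|m|^{r-1/3}\big).
$$
The lemma follows, because $J_r(m)\ge2^{-\omega(m)}|m|^r$, and $2^{\omega(m)}\ll_\ep|m|^\ep$ for every $\ep>0$.
\end{proof}

\begin{lem}\label{lem:count}
$(i)$ The places of norm at most $X$ have total degree $O(X)$.

$(ii)$ If $r=1$, the places $v\notin S$ with $o(v)=m$ and $\deg v\le D$ have total degree $O(Dq^D/|m|)$.
\end{lem}

\begin{proof}
Put $t=[K:\F_q(T)]$.

$(i)$ The places above a monic irreducible $\ell$ have norm at least $|\ell|$ and total degree at most $t\deg\ell$. Moreover, the degrees of the $\ell$ with $\deg\ell=f$ add up to at most $q^f$. It suffices to sum over $q^f\le X$ and to add the infinite places.

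$(ii)$ Let $v\notin S$ have degree $f$, and let $\theta$ and $g$ be the images of $T$ and $g_1$ in $\F_v$. Let $\chi_v$ be the characteristic polynomial of the $\F_q$-linear map $x\mapsto\theta x+gx^q$ on $\F_v$. After extension of scalars to $\overline{\F}_q$, this map becomes
$$
(x_i)_{i\bmod f}\longmapsto\big(\theta^{q^i}x_i+g^{q^i}x_{i+1}\big)_{i\bmod f}.
$$
Hence
$$
\chi_v(T)=\prod_{i=0}^{f-1}\big(T-\theta^{q^i}\big)-\prod_{i=0}^{f-1}g^{q^i}.
$$
The first product is a power of the monic irreducible polynomial below $v$, and the second lies in $\F_q$. Therefore at most $qt$ places share the same polynomial $\chi_v$.

By the Cayley--Hamilton theorem, $o(v)$ divides $\chi_v$. There are at most $q^f/|m|$ monic multiples of $m$ of degree $f$. So at most $tq^{f+1}/|m|$ places of degree $f$ satisfy $o(v)=m$. Multiplication by $f$ and summation over $f\le D$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
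By Lemma~\ref{lem:prim}, we may choose $d_0$ so that $D^*(m)\ge\frac12\hat h(a)J_r(m)>0$ whenever $d=\deg m\ge d_0$. All places counted by $D^*(m)$ have norm at most $P(m)$.

\medskip
$(i)$ If $P(m)>|m|^2$, there is nothing to prove. Otherwise, Lemma~\ref{lem:count}, $(ii)$, with $q^D=P(m)$ and $D\le2d$, gives $J_1(m)\ll d\,P(m)/|m|$.

\medskip
$(ii)$ Lemma~\ref{lem:count}, $(i)$, gives $J_r(m)\ll P(m)$. For $r\ge2$, we have
$$
J_r(m)\ge|m|^r\prod_\ell\big(1-|\ell|^{-r}\big)=(1-q^{1-r})|m|^r\ge\tfrac12|m|^r.
$$

\medskip
$(iii)$ Let $\mathcal M$ be the set of monic $m$ of degree $d$ with $P(m)\le q^{(r+1)d}/B$. Different indices $m$ have disjoint sets of primitive divisors outside $S$. Hence, by Lemma~\ref{lem:count}, $(i)$,
$$
\sum_{m\in\mathcal M}\frac{J_1(m)}{|m|}\le\sum_{m\in\mathcal M}\frac{J_r(m)}{|m|^r}\ll\frac{q^d}{B}.
$$
On the other hand, with both sums over monic polynomials,
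$$
\sum_{\deg m=d}\frac{|m|}{J_1(m)}\le q^d\sum_{e\text{ squarefree}}\frac1{|e|J_1(e)}\ll q^d .
$$
The Cauchy--Schwarz inequality now gives $(\#\mathcal M)^2\ll q^{2d}/B$.
\end{proof}

\end{document}
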